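# Transcendental Poincaré series of 3-manifold cohomology rings begin exactly at $b_1=11$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roos constructed closed 3-manifolds with first Betti number 12 whose cohomology rings have transcendental Poincaré series, and he suggested that the least possible value is 11. We prove this. We compute the Hilbert series of one of his candidate algebras in terms of the Rogers–Ramanujan functions, which gives a transcendental example with $b_1=11$. We also show that for $b_1\le10$ the Poincaré series is always rational, with an explicit denominator, and the Yoneda algebra is always finitely presented. The proofs use neither computers nor classification tables of trivectors.

## 1. Introduction

Let $X$ be a closed connected oriented 3-manifold. Put $H=H^*(X;\mathbb Q)$, $n=b_1(X)$ and
$$P_H(z)=\sum_i\dim\operatorname{Ext}^i_H(\mathbb Q,\mathbb Q)\,z^i .$$
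The ring $H$ is determined by the triple cup product, a trivector $\omega\in\Lambda^3H_1(X;\mathbb Q)$. Every trivector occurs [Su].

### Previous results

The best results known to me are those of Roos [R1].

* For $n=12$ he gave examples where $P_H$ is transcendental, and an example where the Yoneda algebra $\operatorname{Ext}_H(\mathbb Q,\mathbb Q)$ is not finitely generated.
* For $n=11$ he proposed three candidates for transcendence. One is built from
$$R_{33}=\Lambda(x_1,\dots,x_5)/(x_1x_4+x_2x_3,\ x_1x_5,\ x_3x_4+x_2x_5,\ x_4x_5).$$
He computed the Hilbert series of its quadratic dual $R_{33}^!$ by machine through degree 33 and conjectured that it is transcendental. He suspected theta functions [R2] but found no formula. His assertion that the Yoneda algebra is infinitely generated in this case rests on computations in finitely many degrees.
* Using classification tables and a computer, he found only rational series for $n\le8$ and for one table of trivectors with $n=9$. The case $n=10$, where no classification was available, was left open.

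He suggested that 11 is the best possible value for both phenomena.

### New results

Put $(z)_m=\prod_{i=1}^m(1-z^i)$ and $\vartheta_i=\sum_{j\in\mathbb Z}(-1)^jz^{j(5j-i)/2}$, and define
$$\Phi(z)=(1-z)(1-z-z^2)(z)_\infty-z(1-z)^2(\vartheta_1+\vartheta_3).$$

**Theorem A.** *In characteristic zero, $R_{33}^!$ has Hilbert series $1/\Phi(z)$. There is a closed oriented hyperbolic 3-manifold with $b_1=11$ whose cohomology ring $H$ is generated by $H^1$ and satisfies*
$$\frac1{P_H(z)}=\Big(1+\frac1z\Big)\Phi(z)-\frac1z+5-12z+5z^2-z^3 .$$
*The unit circle is a natural boundary for $P_H$, so $P_H$ is transcendental. The Yoneda algebra of $H$ is not finitely generated.*

The expansion $\Phi/(1-z)^2=1-3z-z^2+z^3+2z^4+3z^5+\cdots$ agrees with all 34 coefficients listed in [R1, §4].

Call $\omega\in\Lambda^3E$ *decomposable* if $\omega\in\Lambda^3E_1\oplus\Lambda^3E_2$ for some splitting $E=E_1\oplus E_2$ with both $E_i\ne0$. Put
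$$\mathcal D=\{0,\ z^3,\ 2z^3,\ 4z^3-z^4,\ z^4,\ z^5,\ z^6,\ 5z^4-4z^5+z^6\}.$$

**Theorem B.** *Let $1\le n\le10$. Then the Yoneda algebra of $H$ is finitely presented, and $1/P_H$ is a polynomial. More precisely, if $\omega$ is a sum of $m$ indecomposable trivectors over $\mathbb C$, then*
$$\frac1{P_H(z)}=1-nz+nz^2-z^3-\Big(1+\frac1z\Big)\big(\Delta_1+\dots+\Delta_m+(m-1)z^3\big).$$
*Here $\Delta_i=z^2-z^3$ if the $i$-th summand has one variable, and $\Delta_i\in\mathcal D$ otherwise.*

For $n=0$ the Yoneda algebra is a polynomial ring in one variable.

**Corollary.** *A closed oriented 3-manifold with $b_1=n$ and irrational $P_H$ exists if and only if $n\ge11$. The same is true for transcendental $P_H$, and for an infinitely generated Yoneda algebra.*

## 2. Tools

We extend scalars to $k=\mathbb C$, which affects neither the series nor the finiteness properties. Lie algebras are positively graded, with finite-dimensional components. We write $M(z)$ for the Hilbert series of $M$. We use freely that an enveloping algebra $U\mathfrak g$ is a domain and is free over the enveloping algebra of any subalgebra.

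Put
$$\chi_{\mathfrak g}=1/U\mathfrak g(z)=\sum_i(-1)^iH_i(\mathfrak g)(z).$$
We say that $\mathfrak g$ is *FP* if its total homology is finite-dimensional. Equivalently, $k$ has a finite resolution by finitely generated free $U\mathfrak g$-modules.

Let $L(W)$ be the free Lie algebra on a space $W$ of degree 1, and identify $u\wedge v$ with $[u,v]$. For $R\subset\Lambda^2W$ put $\mathfrak g(W,R)=L(W)/(R)$. The *defect* of $\mathfrak g=\mathfrak g(W,R)$ is
$$\Delta(\mathfrak g)=1-(\dim W)z+(\dim R)z^2-\chi_{\mathfrak g}.$$
The *support* of $R$ is the least subspace $W'$ with $R\subset\Lambda^2W'$. A *triangle* is a space $\Lambda^2P$ with $\dim P=3$. A subspace $I\subset W$ is *free in* $\mathfrak g$ if $L(I)\to\mathfrak g$ is injective. In that case multiplication $U\mathfrak g\otimes I\to U\mathfrak g$ is injective. Contraction with a covector $\xi$ is written $\iota_\xi$.

We need one standard fact from linear algebra, which follows by expanding a Schur complement to first order.

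**(G)** If $f_\xi$ has maximal rank in a linear family of linear maps $f_\eta$, then $f_\eta(\ker f_\xi)\subset\operatorname{im}f_\xi$ for all $\eta$.

### Adjoining generators

The first lemma is a module version of the HNN construction [LS]; compare also [CCT]. HNN extensions are applied to quadratic Lie algebras in [Bl].

**Lemma 2.1.** *Let $U=U\mathfrak g$, let $F$ be a graded free $U$-module, and let $\phi:F\to U\otimes Y$ and $\psi:F\to\mathfrak g$ be graded $U$-linear maps with $\psi(\ker\phi)=0$. Obtain $\mathfrak G$ from $\mathfrak g$ by adjoining generators $Y$ and relations $\phi(f)=\psi(f)$, with $U$ acting by the adjoint action. Put $M=\operatorname{coker}\phi$. Then $\mathfrak g$ embeds in $\mathfrak G$, and*
$$\chi_{\mathfrak G}=\chi_{\mathfrak g}\,(1-M(z)).$$
*If $\mathfrak g$ is FP and $M$ has a finite resolution by finitely generated free modules, then $\mathfrak G$ is FP.*

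*Proof.* By hypothesis, $\widetilde M=(\mathfrak g\oplus U\otimes Y)/\{\phi(f)-\psi(f)\}$ contains $\mathfrak g$ as a submodule with quotient $M$. The algebra $U\mathfrak G$ is the tensor algebra $T(\widetilde M)$ modulo the relations $gm-mg=g\cdot m$, for $g\in\mathfrak g$ and $m\in\widetilde M$.

Extend a basis of $\mathfrak g$ to an ordered basis of $\widetilde M$ in which the new elements come first. For basis elements $g>m$ with $g\in\mathfrak g$, rewrite $gm$ as $mg+g\cdot m$. The only ambiguities are the words $gg'm$. They resolve by the module axiom, as in the proof of the Poincaré–Birkhoff–Witt theorem. By the diamond lemma [Be], $U\mathfrak G\cong T(M)\otimes U$ as a right $U$-module. This proves the first two claims.

It also shows that
$$0\to U\mathfrak G\otimes_UM\to U\mathfrak G\otimes_Uk\to k\to0,\qquad u\otimes m\mapsto um\otimes1,$$
is exact, because the first map is the inclusion $T(M)\otimes M\subset T(M)$. The last claim follows. ∎

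Call such an extension a *free step* if $\phi$ is injective and there are finitely many new generators and relations. A free step preserves FP. It adds $-z^d$ to $\chi$ for each new generator of degree $d$, and $z^d$ for each new relation of degree $d$. We use two kinds of free step, and a criterion of Anick.

**(F1)** Adjoining one generator $y$ and one relation $\kappa\cdot y=g$, with $0\ne\kappa\in U\mathfrak g$ and $g\in\mathfrak g$, is a free step.

**(F2)** Suppose $W'\subset W$, $R\subset W'\wedge W$ and $R\cap\Lambda^2W'=0$. Then $R$ embeds in $W'\otimes(W/W')$, so $\mathfrak g(W,R)$ arises from $L(W')$ by a free step. Hence it is FP of defect 0, and $W'$ is free in it.

**(F3)** [An] Suppose the leading words of finitely many homogeneous relations in a free associative algebra have no overlaps or inclusions. Then the relations are minimal and the quotient has global dimension at most 2. This applies to any single nonzero Lie relation, since its leading word is a Lyndon–Shirshov word.

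**Lemma 2.2.** *Let $W=P\oplus S$ and $R=\Lambda^2P\oplus R_1$, with $R_1\subset(P\otimes S)\oplus\Lambda^2S$. The first component defines a matrix of linear forms*
$$\phi:\operatorname{Sym}P\otimes R_1\to\operatorname{Sym}P\otimes S .$$
*Suppose that $R_1\subset P\otimes S$, or that $\phi$ is injective. Then $\mathfrak g=\mathfrak g(W,R)$ is FP, and*
$$\Delta(\mathfrak g)=\Delta(P)+(1-z)^{\dim P}(\ker\phi)(z),$$
*where $P$ is regarded as an abelian Lie algebra. If moreover $\dim P=2$, $\dim S\le3$ and $R$ contains no triangle, then $\Delta(\mathfrak g)\in\{0,z^4,z^5\}$.*

*Proof.* The kernel of the retraction $\mathfrak g\to P$ is the free Lie algebra on $\operatorname{Sym}P\otimes S$, modulo the relations $\operatorname{Sym}P\cdot R_1$. These relations are either linear or have linearly independent linear parts. So the kernel is free, with abelianization $\operatorname{coker}\phi$. This gives the formula. The Hochschild–Serre spectral sequence and Hilbert's syzygy theorem give FP.

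For the last claim we may assume $R_1\subset P\otimes S$. By Kronecker's classification of pencils, $\ker\phi$ is free, with one generator of degree $2+e$ for each block of size $e\times(e+1)$. The value $e=0$ is impossible. A block with $e=1$ means that $P\wedge s\subset R$ for some $s\ne0$ in $S$, which gives a triangle. As $\dim S\le3$, there is at most one such block, and it has $e=2$ or $3$. ∎

### Rigidity

Let $\mathfrak g=\mathfrak g(W,R)$. A linear map $f:W\to U\mathfrak g$ is a *cocycle* if
$$\hat f(u\wedge v)=f(u)v-f(v)u$$
vanishes on $R$. The maps $f(w)=cw$, with $c\in U\mathfrak g$, are the *inner* cocycles. Call $\mathfrak g$ *rigid* if every cocycle is inner. By freeness, the same then holds for cocycles with values in $U\mathfrak G$, for any $\mathfrak G\supset\mathfrak g$.

**Lemma 2.3.** *The algebra $\mathfrak g(W,R)$ is rigid in each of the following cases.*

*(a) $\dim\iota_\xi R=\dim W-1\ge1$ for some $\xi\in W^*$.*

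*(b) $R$ is spanned by one nondegenerate form.*

*Proof.* (a) Let $W'=\ker\xi$ and $\xi(t)=1$. For each $w\in W'$ there is a relation $t\wedge w-\rho_w$ with $\rho_w\in\Lambda^2W'$. So $W'$ generates a subalgebra $\mathfrak m$ that is an ideal, and $U\mathfrak g=\bigoplus_iU\mathfrak m\,t^i$. Right multiplication by $W'$ does not raise the degree in $t$.

After subtracting an inner cocycle, we may assume $f(t)\in U\mathfrak m$. We have
$$f(w)t=f(t)w-\hat f(\rho_w).$$
If $f(W')\ne0$, choosing $w$ with $f(w)$ of largest degree in $t$ gives a contradiction. Hence $f(W')=0$, and then $f(t)=0$.

(b) Write the relation as $\sum u_i\wedge v_i$. A cocycle gives the element $\sum f(u_i)\otimes v_i-f(v_i)\otimes u_i$ of the kernel of $U\mathfrak g\otimes W\to U\mathfrak g$. This kernel is generated by $\sum u_i\otimes v_i-v_i\otimes u_i$. ∎

### The Lie algebra of a trivector

Let $V=H^1$, $E=V^*$ and $\omega\in\Lambda^3E$. For $x,y\in V$ put $\omega_x=\iota_x\omega$ and $xy=\iota_y\omega_x\in E$. Call $\omega$ *nondegenerate* if $x\mapsto\omega_x$ is injective. For $n\geq 1$ this means that $H$ is generated by $H^1$. A subspace $B\subset V$ is *isotropic* if $BB=0$. Define
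$$\mathfrak h=\mathfrak g(E,\omega_V),\qquad\Delta_\omega=1-nz+nz^2-z^3-\chi_{\mathfrak h}.$$

Suppose $\omega$ is nondegenerate and $B\ne0$ is isotropic. The support $W$ of $R=\omega_B$ lies in $B^\perp$. Write $B^\perp=W\oplus S$. Choosing $Y_i\in E$ dual to a basis of $B$, we get
$$\omega=\sum_iY_i\wedge r_i+\rho,\qquad\rho\in\Lambda^3B^\perp,\tag{1}$$
where the $r_i$ form a basis of $R$. Put $\mathfrak g_B=\mathfrak g(B^\perp,\,R+\iota_{S^*}\rho)$. When $S=0$, this is just $\mathfrak g(W,R)$.

**Proposition 2.4.** *Suppose $\mathfrak g(W,R)$ is rigid and embeds in $\mathfrak g_B$. Then $\Delta_\omega=\Delta(\mathfrak g_B)$. If $\mathfrak g_B$ is FP, so is $\mathfrak h$.*

*Proof.* Let $w_j$ be a basis of $W$, let $\partial_j$ be the dual contractions, and put $U=U\mathfrak g_B$. We obtain $\mathfrak h$ from $\mathfrak g_B$ by adjoining the $Y_i$ and the relations $\phi(f_j)=\psi(f_j)$, where
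$$\phi(f_j)=\sum_i\partial_jr_i\otimes Y_i,\qquad\psi(f_j)=-\partial_j\rho .$$
An element $\sum u_jf_j$ lies in $\ker\phi$ exactly when $w_j\mapsto u_j$ is a cocycle. So $\ker\phi$ is free on $\sum w_jf_j$.

The Jacobi identity gives $\sum_e[e,\partial_e\rho]=0$, summed over a basis of $W\oplus S$. The terms with $e\in S$ vanish in $\mathfrak g_B$. Hence $\psi(\ker\phi)=0$.

Lemma 2.1 now applies, and $M$ has the resolution $0\to U\to U^{\dim W}\to U^{\dim B}$. Therefore
$$\chi_{\mathfrak h}=\chi_{\mathfrak g_B}-(\dim B)z+(\dim W)z^2-z^3 .$$
Since $\mathfrak g_B$ has $\dim W+\dim S$ generators and $\dim B+\dim S$ relations, this is the asserted equality. ∎

The formula in the next proposition is that of Löfwall and Roos [R1, Theorem 3.1]. We include a proof, which also covers degenerate $\omega$.

**Proposition 2.5.** *For $n\ge1$,*
$$1/P_H=1-nz+nz^2-z^3-(1+1/z)\Delta_\omega .$$
*The Yoneda algebra is finitely generated if and only if $H_3(\mathfrak h)$ is finite-dimensional. It is finitely presented if $\mathfrak h$ is FP.*

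*Proof.* Up to signs in the product, the Yoneda algebra is the homology of the cobar construction on the dual of $H$. This construction is $U\mathcal L$, where $\mathcal L$ is the free differential graded Lie algebra on $e_i,f_i,t$. These generators have homological degrees $0,1,2$ and internal degrees $1,2,3$, and
$$df_i=\partial_i\omega,\qquad dt=\sum[e_i,f_i].$$
The Ext degree is the internal degree minus the homological degree. We have $H(U\mathcal L)=U(H\mathcal L)$ [FHT, §21] and $H_0\mathcal L=\mathfrak h$.

Put $U=U\mathfrak h$ and $\mathcal N=\ker(\mathcal L\to\mathfrak h)$. As a subalgebra of a free graded Lie algebra, $\mathcal N$ is free. The usual relation-module sequence identifies its abelianization with the complex of $U$-modules
$$Ut\longrightarrow\bigoplus Uf_i\longrightarrow\ker\Big(\bigoplus Ue_i\to U\Big).$$
The first map is injective because $U$ is a domain, and the second is surjective. Let $\Pi$ be the homology in the middle. The Euler characteristic gives $\Pi(z)=\Delta_\omega/\chi_{\mathfrak h}$.

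The minimal free model of $\mathcal N$ is generated by the homology of its abelianization. (See [FHT, §22]; here the construction proceeds by induction on the internal degree.) Its generators therefore all have homological degree 1, and its differential vanishes. Thus $H\mathcal N$ is the free graded Lie algebra on $H_1\mathcal N\cong\Pi$, and
$$H\mathcal L=\mathfrak h\ltimes L(\Pi).$$
Hence $1/P_H=\chi_{\mathfrak h}(1-\Pi(z)/z)$, which is the stated formula.

The semidirect product is finitely generated exactly when $\Pi$ is a finitely generated $U$-module. It is finitely presented if $\Pi$ is. Finally, $\Pi$ is the quotient of a third syzygy of $k$ by $Ut$. This gives the last two claims. ∎

## 3. Proof of Theorem A

Denote the generators dual to $x_1,\dots,x_5$ by $q,p,a,b,c$. Then $R_{33}^!=U\mathfrak g$, where $\mathfrak g=\mathfrak g(W,R)$ has the six relations
$$[q,p]=[q,a]=[p,b]=[a,c]=0,\qquad[q,b]=[p,a],\qquad[a,b]=[p,c].$$
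Give $p,b$ weight 1 and $q,a,c$ weight 0. The relations are homogeneous for this weight, which we record by a variable $y$.

### Step 1. The elements $p_i=(\operatorname{ad}a)^ip$ commute

The argument is in the spirit of Baumslag's finitely presented metabelian Lie algebras [Ba]. Put $D=[q,c]$. Then $[D,a]=0$, and
$$[D,p]=[q,[c,p]]=-[q,[a,b]]=-[a,[q,b]]=p_2 .$$
So $[D,p_i]=p_{i+2}$. Also $[p_0,p_1]=-[p,[q,b]]=0$.

Consider the linear map from antisymmetric polynomials to $\mathfrak g$ given by
$$t_1^it_2^j-t_1^jt_2^i\longmapsto[p_i,p_j].$$
Multiplication by $t_1+t_2$ and by $t_1^2+t_2^2$ corresponds to $\operatorname{ad}a$ and $\operatorname{ad}D$. So the kernel is a module over the symmetric polynomials. It contains $t_1-t_2$, and hence the map is zero.

### Step 2. Reduction to a module

Let $\mathfrak s$ be the Lie algebra with basis $a,p_0,p_1,\dots$ and brackets $[a,p_i]=p_{i+1}$, $[p_i,p_j]=0$. Put $\mathfrak b=kq\times\mathfrak s$. By Step 1, $\mathfrak g$ is obtained from $\mathfrak b$ by adjoining $b,c$ with the relations
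$$p\cdot b=0,\qquad a\cdot c=0,\qquad a\cdot b-p\cdot c=0,\qquad q\cdot b=-p_1.\tag{2}$$
Let $N$ be the $\mathfrak s$-module generated by $b,c$ subject to the first three of these.

We check the hypothesis of Lemma 2.1. Enlarge $\mathfrak s$ to $\hat{\mathfrak s}=\mathfrak s\oplus kD$ by setting $[D,a]=0$ and $[D,p_i]=p_{i+2}$. The assignment $b\mapsto-p_1$, $c\mapsto D$ respects the three relations of $N$, so it defines an $\mathfrak s$-linear map $N\to\hat{\mathfrak s}$.

Let $q$ act on $N\oplus\hat{\mathfrak s}\oplus kq$ by this map on $N$, and by zero on the other summands. We get a $\mathfrak b$-module that contains the adjoint module $\mathfrak b$ and in which (2) holds. Thus $\psi$ factors through $\phi$, so $\psi(\ker\phi)=0$.

Since $N/(U\mathfrak s\cdot b)=kc$, the module of Lemma 2.1 is, as a graded space,
$$M=\frac{k[q]\otimes N}{qk[q]\otimes(U\mathfrak s\cdot b)}\cong N\oplus qk[q]\,c .$$

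### Step 3. The module $N$ is the arc algebra of a double point

Let $\partial$ be the derivation of $k[e_0,e_1,\dots]$ with $\partial e_i=e_{i+1}$. Put $f_j=\partial^j(e_0^2)$ and
$$J=k[e_0,e_1,\dots]/(f_0,f_1,\dots).$$
Let $a$ act on the polynomial ring by $\partial$, and let $p_i$ act by multiplication by $e_{i+1}$. Put $C=k[e_1,e_2,\dots]$.

The $\mathfrak s$-module with generators $b,c$ and only the relations $a\cdot c=0$, $a\cdot b=p\cdot c$ is spanned by $b,c$ over $k[p_0,p_1,\dots]$. So $c\mapsto1$, $b\mapsto e_0$ identifies it with $C\oplus Ce_0$. As $p\cdot b$ maps to $f_1/2$, we obtain
$$N=(C\oplus Ce_0)\Big/\sum_{j\ge1}Cf_j .$$
Applying $\partial^j$ to $e_0f_1=2e_1f_0$ shows that $e_0f_{j+1}\in\sum_{i\ge0}Cf_i$. Therefore $(e_0^2)+\sum_{j\ge1}Cf_j$ is an ideal, and $N\cong J$. Under this isomorphism $e_{i_1}\cdots e_{i_m}$ has weight $m$ and degree $1+i_1+\dots+i_m$.

The Hilbert series of $J$ is well known [FS, BMS], and we recall the argument of [FS]. Put $e(t)=\sum e_it^i/i!$. The map $\lambda\mapsto\lambda(e(t_1)\cdots e(t_m))$ identifies the graded dual of the weight $m$ part of the polynomial ring with the symmetric polynomials in $t_1,\dots,t_m$. A functional kills the ideal $(f_0,f_1,\dots)$ exactly when its polynomial vanishes on $t_1=t_2$. This means that the polynomial is divisible by $\prod_{i<j}(t_i-t_j)^2$. Hence
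$$N(z,y)=z\sum_{m\ge0}\frac{y^mz^{m(m-1)}}{(z)_m}.$$
Lemma 2.1, whose proof respects weights, now gives
$$\chi_{\mathfrak g}(z,y)=(1-z)^2\prod_{i\ge1}(1-yz^i)\cdot\Big(1-\frac{z^2}{1-z}-z\sum_{m\ge0}\frac{y^mz^{m(m-1)}}{(z)_m}\Big).\tag{3}$$

### Step 4. Evaluation and transcendence

Writing $1=z^m+(1-z^m)$ in the $m$-th term gives
$$\sum_{m\ge0}\frac{z^{m(m-1)}}{(z)_m}=\sum_{m\ge0}\frac{z^{m^2}}{(z)_m}+\sum_{m\ge0}\frac{z^{m^2+m}}{(z)_m}=\frac{\vartheta_1+\vartheta_3}{(z)_\infty}.$$
The last equality is the pair of Rogers–Ramanujan identities [And, Ch. 7]. Thus $\chi_{\mathfrak g}(z,1)=\Phi(z)$.

By Jacobi's triple product, each of $(z)_\infty,\vartheta_1,\vartheta_3$ is a product of infinitely many distinct factors $1-z^i$. So $\Phi(z)=O((1-z)^r)$ for every $r$ as $z\to1^-$. Since $\Phi(0)=1$, the function $\Phi$ is not rational. It has integer coefficients and converges in the unit disc. By the Pólya–Carlson theorem, the unit circle is a natural boundary.

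### Step 5. The space $H_3(\mathfrak g)$ is infinite-dimensional

We have
$$\prod_{i\ge1}(1-yz^i)=1-\frac{yz}{1-z}+\frac{y^2z^3}{(z)_2}-\cdots .$$
So the coefficient of $y^2$ in (3) is
$$z^2-\frac{z^4}{1-z^2}.$$
The weight 0 part of $\mathfrak g$ is $ka\times L(q,c)$, which has homological dimension 2. The $j$-th homology of the ideal of positive weight has weights at least $j$. By Hochschild–Serre, the weight 2 part of $H_i(\mathfrak g)$ vanishes for $i>4$. It also vanishes for $i=1$. The negative coefficients above therefore come from $H_3(\mathfrak g)$, which is nonzero in every even degree $\ge4$.

### Step 6. The manifold

Let $r_1,\dots,r_6$ be the relations of $\mathfrak g$, and put $\omega=\sum Y_i\wedge r_i$. This is a nondegenerate integral trivector in 11 variables.

Contracting $R$ with the covector dual to $p$ gives $\langle q,a,b,c\rangle$, so $\mathfrak g$ is rigid by Lemma 2.3(a). Proposition 2.4 gives $\Delta_\omega=1-5z+6z^2-\Phi$. Proposition 2.5 then gives the formula for $P_H$. Since $\mathfrak g$ is a retract of $\mathfrak h$, the space $H_3(\mathfrak h)$ is infinite-dimensional, and the Yoneda algebra is not finitely generated.

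By [Su], $\omega$ is the cup product form of a closed oriented 3-manifold. Every such manifold is homology cobordant to a hyperbolic one [My], which has the same cohomology ring. This proves Theorem A. ∎

## 4. Small quadratic Lie algebras

Call $\mathfrak g(W,R)$ *good* if it is FP and its defect lies in $\mathcal D$.

**Proposition 4.1.** *Suppose that $R$ contains no triangle, and that either $\dim W=4$ or $\dim W=\dim R=5$. Then $\mathfrak g=\mathfrak g(W,R)$ is good.*

*Proof.* Let $Q=R^\perp\subset\Lambda^2W^*$.

**Four generators.** We have $Q\ne0$, since there is no triangle. If $Q$ contains no form of rank 2, it is spanned by one nondegenerate form. Then $\mathfrak g$ is the five-dimensional Heisenberg algebra. It has $\chi_{\mathfrak g}=(1-z)^4(1-z^2)$ and defect $5z^4-4z^5+z^6$.

Otherwise $R\subset P\wedge W$ for a plane $P$. Apply Lemma 2.2 if $\Lambda^2P\subset R$, and (F2) if not.

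**Five generators.** Suppose that $\mathfrak g$ is not good. We shall reach a contradiction using the following consequence of Hochschild–Serre.

**(F4)** If $\mathfrak g=ku\ltimes\mathfrak m$, where $\mathfrak m$ is FP and $\chi_{\mathfrak m}=1-4z+z^2+z^3+\dots+z^{d-1}$, then $\mathfrak g$ is FP of defect $z^d$.

*Step 1. There is $\xi\ne0$ with $\dim\iota_\xi R\le2$.*

Let $\Gamma=\mathbb P(Q)\cap\operatorname{Gr}(2,W^*)\subset\mathbb P^9$. It is nonempty, and all its components have dimension at least 1. A point of $\Gamma$ corresponds to a three-dimensional $W'\subset W$ with $R\subset W'\wedge W$. The tangent space of the Grassmannian there has annihilator $\Lambda^2W'$. So the intersection is transverse at that point exactly when $R\cap\Lambda^2W'=0$. By (F2), it is nowhere transverse.

We claim that $\Gamma$ contains a line. Suppose first that $\dim\Gamma=1$. The Grassmannian has degree 5, so $5=\sum m_id_i$, where the $d_i$ are the degrees of the components and all multiplicities $m_i$ are at least 2. This forces some $d_i=1$.

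Otherwise $\Gamma$ contains an irreducible surface, which parametrizes lines in $\mathbb P^4$. If these lines were pairwise disjoint, their union would be a hypersurface homeomorphic to a $\mathbb P^1$-bundle over that surface. Its second Betti number would be at least 2. But by the Lefschetz theorem every hypersurface in $\mathbb P^4$, singular or not, has second Betti number 1. So two of the lines meet, and the pencil they span lies in $\Gamma$.

Thus $Q\supset\xi\wedge\langle\eta,\eta'\rangle$ for some independent $\xi,\eta,\eta'$. These three covectors annihilate $\iota_\xi R$, which proves Step 1.

*Step 2. If $\xi\ne0$ and $I=\iota_\xi R$ has dimension at most 2, then $\dim I=2$ and $\Lambda^2I\subset R$.*

Put $W'=\ker\xi$, $R'=R\cap\Lambda^2W'$ and $\mathfrak g'=\mathfrak g(W',R')$. The algebra $\mathfrak g'$ is good by the case of four generators. We obtain $\mathfrak g$ from it by adjoining one generator $x$ with relations
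$$[u,x]=\rho_u\in\Lambda^2W'\qquad(u\in I).$$
If $I$ were free in $\mathfrak g'$, this would be a free step preserving the defect, and $\mathfrak g$ would be good. So $I$ is not free. In particular $\dim I=2$ and $\dim R'=3$.

Assume $\Lambda^2I\not\subset R$. Then $R'\cap(I\wedge W')$ embeds in $I\otimes(W'/I)$; call the image $T$. For each $w\in W'\setminus I$ we have $R\subset(I+kw)\wedge W$. By (F2), $R$ meets $\Lambda^2(I+kw)$ nontrivially, so $T$ contains a nonzero tensor $i\otimes w$. Hence $\dim T\ge2$.

If $\dim T=3$, then $I$ is free in $\mathfrak g'$ by (F2). So $\dim T=2$. The determinant vanishes on infinitely many lines of $T$, hence on all of $T$. It follows that $T=u\otimes(W'/I)$ for some $u\in I$.

We can therefore choose a basis $u,v,s,t$ of $W'$, with $I=\langle u,v\rangle$, such that
$$R'=\langle u\wedge s,\ u\wedge t,\ \lambda\,u\wedge v+v\wedge j+\mu\,s\wedge t\rangle,\qquad j\in\langle s,t\rangle .$$
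If $j\ne0$ or $\lambda=0$, there is a linear map $\langle s,t\rangle\to ku$ with $j\mapsto\lambda u$. It defines a retraction $\mathfrak g'\to L(I)$, which is impossible. Hence $j=0$ and $\lambda\mu\ne0$. After rescaling, $[u,v]=c$, where $c=[s,t]$.

Modulo $R'$ we may take $\rho_u,\rho_v\in\Lambda^2\langle v,s,t\rangle$. Replacing $x$ by $x+\alpha v+\beta u+j'$, with $j'\in\langle s,t\rangle$, adds $\alpha c$ to $\rho_u$ and adds $[v,j']-\beta c$ to $\rho_v$. After a unimodular change of $s,t$, we may thus assume
$$\rho_v=0,\qquad\rho_u=\epsilon[v,t],\qquad\epsilon\in\{0,1\}.$$
Then $\mathfrak g=ku\ltimes\mathfrak m$ with $\mathfrak m=L(v,s,t,x)/(\delta^i\tau:i\ge0)$. Here $\tau=[v,x]$, and $\delta$ is the derivation with $\delta s=\delta t=0$, $\delta v=c$ and $\delta x=\epsilon[v,t]$. We compute
$$\begin{aligned}\delta\tau&=[c,x]+\epsilon[v,[v,t]],&\delta^2\tau&=\epsilon\big(2[c,[v,t]]+[v,[c,t]]\big),\\ \delta^3\tau&=3\epsilon[c,[c,t]],&\delta^4\tau&=0.\end{aligned}$$

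* For $\epsilon=0$, order the letters by $x>v>s>t$. The lexicographic leading words are $xv$ and $xst$.
* For $\epsilon=1$, order them by $v>x>s>t$. The leading words are $vx$, $vvt$, $vstt$ and $ststt$.

In neither case are there overlaps or inclusions. By (F3) and (F4), $\mathfrak g$ is FP of defect $z^4$ or $z^6$. This contradiction proves Step 2.

*Step 3. A normal form.*

Fix $\xi$ as in Step 1, and put $I=\iota_\xi R$. Write $W=I\oplus S$ and $J=S\cap\ker\xi=\langle s,t\rangle$. Then
$$\Lambda^2I\subset R\subset I\wedge W+\Lambda^2J .$$
By Lemma 2.2, $R\not\subset I\wedge W$. Therefore $R=\Lambda^2I\oplus R_1\oplus k\theta$, where $R_1\subset I\otimes S$ has dimension 3 and $\theta\equiv s\wedge t$ modulo $I\wedge W$.

The $3\times3$ pencil defined by $R_1$ is nonsingular. Otherwise, as in Lemma 2.2, it would have a Kronecker block of size $2\times3$. Then $R_1\subset I\otimes S'$ for a plane $S'$, and a nonzero covector $\eta$ killing $I+S'$ would have $\dim\iota_\eta R\le1$. This contradicts Step 2.

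For a suitable basis $u,v$ of $I$ we therefore have
$$R_1=\{u\wedge w-v\wedge Aw:w\in S\},\qquad\theta=s\wedge t+v\wedge w^\circ,$$
with $A\in\operatorname{End}S$ and $w^\circ\in S$. Replacing $u$ by $u-\lambda v$ replaces $A$ by $A-\lambda$.

Let $\eta\in S^*$ be nonzero with $\eta A=\lambda\eta$. Then $\iota_\eta R$ is spanned by $u-\lambda v$ and $\iota_\eta(s\wedge t)-\eta(w^\circ)v$. Step 2 gives $(u-\lambda v)\wedge\iota_\eta(s\wedge t)\in R_1$. This proves:

$(*)$ *If $\eta A=\lambda\eta$ and $\eta|_J\ne0$, then $A$ acts by $\lambda$ on the line $J\cap\ker\eta$.*

Suppose $AJ\subset J$. If $A|_J$ had two distinct eigenvalues, one of them would be simple for $A$, and its eigencovector would violate $(*)$. After shifting $A$, there is thus a basis $s,t,x$ of $S$, with $J=\langle s,t\rangle$, such that
$$As=0,\qquad At=\epsilon s,\qquad Ax=\mu x+\gamma t+\gamma's.\tag{i}$$

Suppose $AJ\not\subset J$. Then no eigencovector kills $J$, and $J$ contains at most one eigenline. By $(*)$ it contains exactly one, say $ks$, and $A$ has a single eigenvalue, which we shift to 0. Again by $(*)$, every covector killing $AS$ kills $s$, so $s\in AS$. Also $At\notin J$. Hence $A$ is nilpotent of rank 2, and after rescaling $s$,
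$$As=0,\qquad At=x,\qquad Ax=s.\tag{ii}$$

Adding multiples of $v$ to $s$ and $t$ preserves the matrix of $A$ and changes $w^\circ$ by an arbitrary element of $J$. So in both cases we may assume $\theta=[s,t]+\beta[v,x]$.

*Step 4. Conclusion.*

We have $\mathfrak g=ku\ltimes\mathfrak m$ with $\mathfrak m=L(v,s,t,x)/(\delta^i\theta:i\ge0)$. Here $\delta v=0$ and $\delta w=[v,Aw]$ for $w\in S$. Write $w_i=(\operatorname{ad}v)^iw$.

In case (ii),
$$\delta\theta=[s,x_1]+\beta s_2,\qquad\delta^2\theta=[s,s_2],\qquad\delta^3\theta=0 .$$
Start with $L(v,s)/(\delta^2\theta)$. Adjoin $x$ with the relation $\delta\theta$, and then $t$ with the relation $\theta$. By (F3), (F1) and (F4), $\mathfrak g$ is FP of defect $z^5$.

In case (i) with $\beta=0$, we have $\delta\theta=\epsilon[s,s_1]$ and $\delta^2\theta=0$. Start with $L(v,s,x)/(\delta\theta)$ and adjoin $t$ with the relation $\theta$.

In case (i) with $\beta\ne0$, put
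$$\theta'=\delta\theta-\mu[v,\theta]=\kappa\cdot t+\epsilon[s,s_1]+\beta\gamma's_2,\qquad\kappa=v(\beta\gamma v-\mu s).$$
Then $\delta\theta'=\epsilon\kappa\cdot s_1\in L(v,s)$ and $\delta^2\theta'=0$. So $\theta,\theta',\delta\theta'$ are defining relations of $\mathfrak m$. If $\kappa=0$, start with $L(v,s,t)/(\theta')$. If $\kappa\ne0$, start with $L(v,s)/(\delta\theta')$ and adjoin $t$ with the relation $\theta'$. Here (F1) applies because $\kappa$ is a product of two nonzero linear elements. In either case, finally adjoin $x$ with the relation $\theta$.

So in case (i), $\mathfrak m$ arises by steps (F1) from a free or one-relator algebra. Its nonzero relations have degrees $2,\dots,d-1$ with $3\le d\le5$. By (F4), $\mathfrak g$ is good. This contradiction completes the proof. ∎

**Lemma 4.2.** *Suppose that $R$ has support $W$, and that either $\dim R\ge\dim W=4$ or $\dim R=\dim W=5$. Then $\mathfrak g(W,R)$ is rigid.*

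*Proof.* Choose $\xi$ such that $I=\iota_\xi R$ has maximal dimension $d$. By (G), the kernel $R_0$ of $\iota_\xi|_R$ lies in $\Lambda^2I$. So $4\le d+\binom d2$, and $d\ge3$. If $d=\dim W-1$, apply Lemma 2.3(a).

Otherwise $\dim W=5$, $d=3$ and $\dim R_0=2$. Then $R_0=\langle u\wedge v,u\wedge v'\rangle$ for a basis $u,v,v'$ of $I$. A cocycle $f$ is inner on each of the abelian subalgebras $\langle u,v\rangle$ and $\langle u,v'\rangle$. The two constants agree, because both give $f(u)$. So we may assume $f(I)=0$.

Write $\ker\xi=I\oplus ks$, and let $\xi(t)=1$. Modulo $\Lambda^2I$, the relations are $t\wedge i+s\wedge\alpha(i)$ for $i\in I$, where $\alpha\in\operatorname{End}I$. Adding a multiple of $s$ to $t$, we can make $\alpha$ singular. It is nonzero because the support is $W$. The equations $f(t)i+f(s)\alpha(i)=0$ now give first $f(t)=0$ and then $f(s)=0$. ∎

## 5. Trivectors in at most ten variables

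Let $\sigma\in\Lambda^2W$ be nondegenerate. It defines a symplectic form on $W$ by $(\iota_\xi\sigma,w)=\xi(w)$. Each $r\in\Lambda^2W$ defines an operator $A_r$ by $A_r(\iota_\xi\sigma)=\iota_\xi r$. This operator is self-adjoint, which is equivalent to $(v,A_rv)=0$ for all $v$. Its image is the support of $r$.

**Proposition 5.1.** *Let $\omega$ be indecomposable, with $2\le n\le10$. Then at least one of the following holds.*

*(a) There is an isotropic $B$ such that $\omega_B$ contains a nondegenerate element $\sigma$ of $\Lambda^2B^\perp$, and either $\omega_B=k\sigma$, or $\omega_B=\langle\sigma,\tau\rangle$ with $A_\tau$ singular and $A_\tau^2\notin kA_\tau$.*

*(b) The space $\omega_V$ contains a triangle.*

*(c) There is an isotropic $B$ such that $\omega_B$ has support $B^\perp$, and either $\dim B\ge\dim B^\perp=4$ or $\dim B=\dim B^\perp=5$.*

*Proof.* Being indecomposable, $\omega$ is nondegenerate. If $B$ is a maximal isotropic subspace, then $\omega_B$ has support $B^\perp$, because any vector annihilating the support can be added to $B$. So (c) holds if there is an isotropic $B$ of dimension at least 5. It also holds if there is one of dimension 4 for which $\omega_B$ has four-dimensional support.

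By the *rank* of $y\in V$ we mean that of $\omega_y$. Put $K_y=\{x:xy=0\}$. This is the annihilator of the support of $\omega_y$.

The points of rank 2 form a closed subset of $\mathbb P(V)$. As $[y]$ runs over an irreducible component of this subset, the union of the spaces $K_y$ is closed in $V$.

**Case 1: this union equals $V$ for some component $Z$.**

Each $K_y$ has codimension 2, so $\dim Z\ge2$. The supports of the $\omega_y$, for $[y]\in Z$, are lines in $\mathbb P(E)$. They have no common point, since every $x\in V$ annihilates one of them. If every two of them meet, they lie in a plane, and $\dim Z\ge2$ gives (b).

Otherwise two general lines of the family are disjoint. The product $yy'$ lies in both supports. So it vanishes for general, and hence for all, $[y],[y']\in Z$. Thus the span $B$ of $Z$ is isotropic. The space $\omega_B$ contains a form $r$ of rank 4, so $Z\ne\mathbb P(B)$ and $\dim B\ge4$.

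Suppose $\dim B=4$. Then $Z$ is a surface that spans $\mathbb P^3$ and lies in a quadric, by the Plücker relations. So it is an irreducible quadric. For general $[y]\in Z$, the line joining $\omega_y$ to $r$ contains a second form of rank 2. Hence the support of $\omega_y$ lies in that of $r$, and $\omega_B$ has four-dimensional support. Thus (c) holds, whether $\dim B=4$ or $\dim B\ge5$.

**Case 2: there is no such component.**

There is then a dense open set of $x\in V$ such that $x$ has the maximal rank $\ell$ and $K_x$ contains no element of rank 2. Fix such an $x$. By (G), applied to the maps $\omega_v:V\to E$, the space $K_x$ is isotropic. Put
$$W=K_x^\perp,\qquad\sigma=\omega_x,\qquad R=\omega_{K_x}.$$
We regard $R$ as a space of self-adjoint operators on $W$ containing the identity.

*We claim that $\dim R\le2$.* We have $\ell\in\{4,6,8\}$. For $\ell=8$ the claim follows from $n\le10$. For $\ell=4$ every pencil contains a form of rank 2, so $\dim R=1$.

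Let $\ell=6$, and write $\omega$ as in (1), with $B=K_x$. For $\xi\in W^*$, extended by $\xi(Y_i)=0$, the form
$$\omega_{x+h\xi}=(\sigma+h\,\iota_\xi\rho)-h\sum Y_i\wedge\iota_\xi r_i$$
has rank at most 6. So its Schur complement vanishes for small $h$. The coefficient of $h^2$ gives $(A_{r_i}v,A_{r_j}v)=0$ for all $v\in W$. Thus $A_{r_i}A_{r_j}$ is self-adjoint, and the operators in $R$ commute.

Let $A\in R$ be nonscalar. Its eigenspaces have dimension 2, because $R$ has no element of rank 2. So the $k[A]$-module $W$ has two invariant factors. Cyclic submodules are isotropic for the symplectic form, so they have dimension at most 3. Hence $\dim k[A]=3$, and $W$ is free over $k[A]$ on two elements $v,w$.

For $A'\in R$, the operators $A'A^i$ are self-adjoint. So $A'$ preserves the Lagrangian subspaces $k[A]v$, $k[A]w$ and $k[A](v+w)$. It follows that $A'\in k[A]$. If $\dim R\ge3$, then $R=k[A]$. A generator of a minimal ideal of $k[A]$ then has rank 2, a contradiction. This proves the claim.

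Assume that (a) fails. Then for every such $x$ we have $\dim R=2$, and each nonzero singular $A\in R$ satisfies $A(A-\lambda)=0$ for some $\lambda$. Both factors have rank at least 4. Hence both have rank exactly 4, $\ell=8$ and $n=10$.

Let $Z$ be an irreducible component of the cone of elements of rank 4 in $V$. The variety $\{(x,y):y\in Z,\ x\in K_y\}$ is irreducible of dimension $\dim Z+6$. Call $Z$ *dominant* if this variety dominates $V$. Its nonempty fibres over $V$ have positive dimension, so a dominant $Z$ has dimension at least 5. Shrinking our open set, we may assume that every $y\in K_x$ of rank 4 lies on a dominant component.

By the usual description of tangent spaces to rank loci, the tangent space to $Z$ at $y$ lies in
$$T_y=\{v\in V:\omega(v,K_y,K_y)=0\}.$$
Thus $\dim T_y\ge5$ for each such $y$.

*Suppose $\lambda\ne0$ for some $x$.* Then $W=W_1\oplus W_2$, where the $W_i$ are the supports of $r_i=\omega_{y_i}$ for a basis $y_1,y_2$ of $K_x$ of rank 4 elements. Write
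$$\omega=Y_1\wedge r_1+Y_2\wedge r_2+\rho,$$
and let $\rho'$ be the component of $\rho$ in $W_1\otimes\Lambda^2W_2$. A vector $v$ lies in $T_{y_1}$ exactly when $\omega_v$ vanishes modulo $W_1$, that is, when
$$v|_{W_2}=0\qquad\text{and}\qquad\iota_v\rho'=-v(Y_2)\,r_2 .$$
Such a $v$ is determined by $v(Y_1)$ and $v|_{W_1}$. As $\dim T_{y_1}\ge5$, every value of $v|_{W_1}$ occurs. So $\rho'=w_1\wedge r_2$ for some $w_1\in W_1$. Likewise, the other mixed component of $\rho$ is $w_2\wedge r_1$ with $w_2\in W_2$. Replacing $Y_1,Y_2$ by $Y_1+w_2,\ Y_2+w_1$ decomposes $\omega$, a contradiction.

*Hence $\lambda=0$ for every $x$ in our open set.* Take a general point $y$ of a dominant $Z$, an $x\in K_y$ in that open set, and $A=A_{\omega_y}$. If $v\in T_y$, then $xv\in K_y^\perp=\operatorname{im}A$. Since $A^2=0$, we get $yv=A(xv)=0$.

In local analytic coordinates on $Z$, this says that $y\,\partial_iy=0$. Differentiating gives
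$$\partial_jy\,\partial_iy+y\,\partial_i\partial_jy=0 .$$
The first term is antisymmetric in $i,j$ and the second is symmetric, so both vanish. The tangent space to $Z$ is therefore isotropic of dimension at least 5, and (c) holds. ∎

### Proof of Theorem B

If $\omega=\omega_1+\omega_2$ is a decomposition, then $\mathfrak h$ is the free product of the two corresponding Lie algebras. So homology adds in positive degrees, and
$$\Delta_\omega=\Delta_{\omega_1}+\Delta_{\omega_2}+z^3.\tag{4}$$
For $n=1$ we have $\mathfrak h=k$ and $\Delta_\omega=z^2-z^3$. By Proposition 2.5, it remains to show that $\mathfrak h$ is FP and $\Delta_\omega\in\mathcal D$ in each case of Proposition 5.1.

**Case (a).** Put $W=B^\perp$, $R=\omega_B$ and $\mathfrak g=\mathfrak g(W,R)$. By Proposition 2.4, it suffices to show that $\mathfrak g$ is rigid and FP of defect 0. If $R=k\sigma$, this follows from Lemma 2.3(b) and from (F2) applied to a hyperplane.

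Otherwise put $A=A_\tau$ and $I=\operatorname{im}A$. The restriction $A|_I$ is not scalar, so there is $v\in I$ with $v$ and $Av$ independent. For $\xi=(v,\cdot)$, the contraction $\iota_\xi$ is injective on $R$. By (F2), $\mathfrak g$ is FP of defect 0, and $\ker\xi$ is free in it. In particular its subspace $\ker A$ is free.

The algebra $\mathfrak g(I,k\tau)$ embeds in $\mathfrak g$. To see this, adjoin free generators until a hyperplane of $W$ is reached, and then apply (F1) to the relation $\sigma$. By Lemma 2.3(b), we may therefore assume that a given cocycle $f$ vanishes on $I$.

Write $f=\sum c_j\xi_j$, where $c_j\in U\mathfrak g$ and the $\xi_j$ form a basis of the annihilator of $I$. Then
$$0=\hat f(\sigma)=\sum c_j\,\iota_{\xi_j}\sigma .$$
The elements $\iota_{\xi_j}\sigma$ form a basis of the free subspace $\ker A$. So all $c_j$ vanish, and $\mathfrak g$ is rigid.

**Case (b).** Let $\Lambda^2P\subset\omega_V$. Choose a basis $p_1,p_2,p_3$ of $P$, and $y_i\in V$ with $\omega_{y_1}=p_2\wedge p_3$ and cyclically. The identities $y_iy_j=-y_jy_i$ give $y_i(p_j)=\lambda\delta_{ij}$ for some $\lambda$.

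If $\lambda\ne0$, all the $y_i$ annihilate $\omega-\lambda^{-1}p_1\wedge p_2\wedge p_3$. Indecomposability then gives $E=P$. So $\mathfrak h$ is abelian and $\Delta_\omega=0$.

Let $\lambda=0$. Then $B=\langle y_1,y_2,y_3\rangle$ is isotropic, and $B^\perp=P\oplus S$ with $\dim S\le4$. The abelian algebra $P$ is rigid, has defect $z^3$, and embeds in $\mathfrak g_B$. By Proposition 2.4, it suffices to show that $\mathfrak g_B$ is good.

Let $\rho'\in P\otimes\Lambda^2S$ and $\rho''\in\Lambda^3S$ be the corresponding components of $\rho$ in (1). The other components can be absorbed into the $Y_i$. The matrix $\phi$ of Lemma 2.2 is, up to sign, the skew matrix $\rho'$.

Suppose first that $\rho''=0$. Then Lemma 2.2 applies. By nondegeneracy of $\omega$, the kernel of $\phi$ contains no nonzero constant vector. There are three possibilities.

* The map $\phi$ is injective. The defect is $z^3$.
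* We have $\dim S=3$, and $\phi$ has rank 2. Its kernel is free on one vector of linear forms. The defect is $2z^3$.
* We have $\dim S=4$, and $\phi$ has rank 2. Its coefficient matrices span a space of forms of rank at most 2 with support $S$. So $\rho'=\sum_{i=1}^3p_i\wedge s_i\wedge s_4$ in suitable bases. The kernel is the module of syzygies of $p_1,p_2,p_3$, and the defect is $z^3+(3z^3-z^4)$.

Now suppose $\rho''\ne0$, so that $\rho''=s_1\wedge s_2\wedge s_3$ in a suitable basis. Adding elements of $P$ to $s_1,s_2,s_3$ changes $\rho'$ by an arbitrary element of $P\otimes\Lambda^2\langle s_1,s_2,s_3\rangle$. We cannot reach $\rho'=0$ in this way, since $\omega$ is indecomposable. So $\dim S=4$, and we can arrange that
$$\rho'=w_1\wedge s_2\wedge s_3+\sum_{i=1}^3w_i\wedge s_i\wedge s_4,\qquad w_i\in P,\quad w_1\ne0 .$$
The Pfaffian is $w_1^2\ne0$, so $\phi$ is injective. By Lemma 2.2, $\mathfrak g_B$ is FP of defect $z^3$.

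**Case (c).** We may assume that (b) fails. Then $\mathfrak g(B^\perp,\omega_B)$ is good by Proposition 4.1 and rigid by Lemma 4.2. Proposition 2.4 completes the proof. ∎

**Remark.** Every element of $\mathcal D$ equals $\Delta_\omega$ for some $\omega$ with $n\le10$. Take $\omega=\sum Y_i\wedge r_i$, where the $r_i$ are the relations of $k^2$, $k^3$, $k^2\times L(u,v)$, $k^4$, the Heisenberg algebra, or the algebras of defects $z^4,z^5,z^6$ in the proof of Proposition 4.1. All of these are rigid by Lemma 2.3(a).

### Proof of the Corollary

Theorem B and the remark following its statement exclude $n\le10$. For $n\ge11$, take the connected sum of the manifold of Theorem A with $n-11$ copies of $S^1\times S^2$. By (4) and Proposition 2.5, this changes $1/P_H$ by a polynomial. It leaves $H_3(\mathfrak h)$ unchanged, so the Yoneda algebra remains infinitely generated. ∎
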